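\documentclass[11pt]{article}

\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ub}{\overline{U}}

\begin{document}
\title{The ponderomotive Lorentz force from a moving average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cox and Levi proved that the guiding center of a particle in a rapidly oscillating potential feels a magnetic-like force of third order in the period. We give a one-page proof that needs no normal form. The guiding center is taken to be an explicit moving average of the trajectory, so that its acceleration is exactly the moving average of the force, and this average is found by Taylor's formula. The proof also identifies the smoothness that the theorem requires. The fourth-order error bound holds when the fourth derivatives of the potential are Lipschitz. It can fail when they are only H\"older continuous, so the original $C^4$ hypothesis has to be corrected. For $C^4$ potentials the error is still of smaller order than the magnetic term.
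\end{abstract}

\section{Introduction}

\subsection*{The point of this note}
Let a particle move according to
\begin{equation}\label{eq:newton}
	\ddot x=-\nabla U(x,t/\eps),\qquad x\in\mathbb R^n,
\end{equation}
where $U$ is periodic in its second argument and $\eps$ is small. The trajectory looks like a smooth curve with small wiggles on it. The main theorem of Cox and Levi \cite{CL} says that the smooth curve, called the \emph{guiding center}, behaves like a charge in static electric and magnetic fields. The magnetic force, of size $\eps^3$, is their \emph{ponderomotive Lorentz force}.

The proof in \cite{CL} takes place in phase space. Four successive canonical transformations bring the Hamiltonian to a normal form. A fifth is needed before one can return to a second-order equation, because differentiating a rapidly oscillating remainder costs a power of $\eps$.

We remove the wiggles by {\it averaging the trajectory itself over a few periods}. A moving average commutes with $d/dt$, so the acceleration of the averaged path is exactly the averaged force, and no remainder is ever differentiated. To evaluate the averaged force we need only the two leading terms of the wiggle, and only during eight periods. The tools are Taylor's formula and integration by parts.

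This is the content of Theorem~\ref{thm:ode}, whose complete proof is in Sections~\ref{sec:average} and~\ref{sec:ode}. The Hamiltonian normal form is not used there. Since it is the other result of \cite{CL}, we also prove it, in one step, as Theorem~\ref{thm:ham}.

\subsection*{Related work}
Splitting $x$ into a slow part and a wiggle, and then averaging the force, is the heuristic method of Kapitsa; see \cite[\S30]{LL}. Rahav, Gilary and Fishman \cite{RGF} carried it formally to fourth order in one dimension, where the third-order force vanishes. The wiggle \eqref{eq:wiggle} below is the vector form of the first two terms of their expansion. Further formal expansions are given in \cite{BP}. A gyroscopic force in high-frequency fields was found formally by Shapiro \cite{Sh}, and Kirillov and Levi \cite{KL} established it for the rotating quadratic saddle. The only earlier proof of the general theorem known to us is that of \cite{CL}.

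The idea of filtering a trajectory comes from numerical analysis. The closest work is the heterogeneous multiscale method \cite{ET,STE}, which estimates an effective force by convolution with a kernel having vanishing moments. A related approach to averaging for maps is developed in \cite{GV}. Our kernel is built from Schoenberg's B-splines \cite{Sch} by the device that Tukey calls twicing \cite{Tu}. What we add is the observation that this filter turns Kapitsa's calculation into a proof, with the optimal smoothness assumption. For Theorem~\ref{thm:ham} we claim no new method. A single generating function, expanded in $\eps$, is the classical tool of Poincar\'e and von Zeipel \cite{AKN}, used for a rapid uniform force in \cite{IN}. Mollifying the potential to save derivatives is also standard.

\section{The guiding center as a moving average}

\subsection*{Setting and notation}
We follow the notation of \cite{CL}. The potential $U(x,\tau)$ has period $1$ in $\tau$. A bar denotes the mean over $\tau$, and a prime denotes the derivative in $x$, so that $U'$ is the gradient and $U''$ the Hessian. The periodic functions $V,S,A$ are defined by
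\[
	V_\tau=U-\Ub,\qquad S_\tau=V,\qquad A_\tau=S,\qquad \overline V=\overline S=\overline A=0,
\]
and we put
\[
	W=\tfrac12\,\overline{V'\cdot V'},\qquad b=\overline{S''V'},\qquad B=(b')^T-b'.
\]
We say that $U$ is of class $C^m$ if its $x$-derivatives of order $\le m$ are continuous in $(x,\tau)$. It is of class $C^{m,\alpha}$ if, in addition, those of order $m$ are locally $\alpha$-H\"older in $x$, uniformly in $\tau$. In particular $C^{m+1}\subset C^{m,1}$. No differentiability in $\tau$ is assumed.

Let $M$ be the moving average over one period of the forcing, and let $Q$ be the following combination of its powers:
\begin{equation}\label{eq:Q}
	(Mh)(t)=\int_{-1/2}^{1/2}h(t+\eps s)\,ds,\qquad Q=2M^4-M^8=1-(1-M^4)^2 .
\end{equation}

\subsection*{The results}
The theorems are numbered as in \cite{CL}. The first concerns the Hamiltonian $H=\frac12p^2+U(x,t/\eps)$ of \eqref{eq:newton}.

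\begin{thm}\label{thm:ham}
Let $U$ be of class $C^{3,1}$ and fix a ball in $\mathbb R^{2n}$. For all small $\eps$ there are symplectic maps $\psi^\tau\colon(x,p)\mapsto(X,P)$ on this ball, of period $1$ in $\tau$, such that $\psi^{t/\eps}$ carries the system with Hamiltonian $H$ to the system with Hamiltonian
\begin{equation}\label{eq:K}
	K=K_0(X,P)+O(\eps^4),\qquad K_0=\tfrac12P^2+\Ub(X)+\eps^2W(X)-\eps^3\,b(X)\cdot P .
\end{equation}
If $U$ is only $C^3$, the same holds with remainder $o(\eps^3)$. If $U$ is $C^5$, the gradient of the remainder in $(X,P)$ is also $O(\eps^4)$.
\end{thm}

The second is the main theorem.

\begin{thm}\label{thm:ode}
Let $U$ be of class $C^{4,1}$, and let $x(t)$ solve \eqref{eq:newton} and remain in a fixed ball of $\mathbb R^n$ for $t$ in an interval $I$. For small $\eps$ the function $X=Qx$ is defined on $I$ and satisfies there
\begin{align}
	X&=x+\eps^2S'(x,t/\eps)-2\eps^3A''(x,t/\eps)\,\dot x+O(\eps^4), \label{eq:center}\\
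	\ddot X&=-\Ub'(X)-\eps^2W'(X)+\eps^3B(X)\dot X+O(\eps^4). \label{eq:averaged}
\end{align}
If $U$ is only $C^4$, then \eqref{eq:center} is unchanged and \eqref{eq:averaged} holds with remainder $o(\eps^3)$. The estimates depend only on $U$, the ball and $\min(1,|I|)$.
\end{thm}

Some remarks on these statements are in order.
\begin{enumerate}
\item {\bf The guiding center.} The operator $Q$ does not involve $U$, so $X$ can be computed from the observed trajectory alone. By uniqueness of solutions, $X(t)$ is also a function of $x(t)$, $\dot x(t)$, $\eps$ and the phase $t/\eps \bmod 1$, as it is in \cite{CL}.

\item {\bf Smoothness in Theorem~\ref{thm:ode}.} In \cite{CL} (we quote the arXiv version) the remainder $O(\eps^4)$ in \eqref{eq:averaged} is asserted for $U$ of class $C^4$ in $x$ and $C^1$ in time. That assertion is false. Proposition~\ref{prop:sharp} shows that for every $\alpha<1$ it fails in $C^{4,\alpha}$, however $X$ is chosen subject to \eqref{eq:center}. Thus Theorem~\ref{thm:ode} gives the full conclusion of \cite{CL} on exactly those H\"older classes where it is true.

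\item {\bf Smoothness in Theorem~\ref{thm:ham}.} In \cite{CL} the remainder $O(\eps^4)$ in \eqref{eq:K} is asserted for $C^3$ potentials. The transformation built there obeys \eqref{eq:center}, and the bound is applied to Hamilton's equations, that is, to the gradient of the remainder. In this form the assertion fails even in $C^4$, by the same example. If only the size of the remainder is meant, we obtain $O(\eps^4)$ in $C^{3,1}$ and $o(\eps^3)$ in $C^3$. We do not decide whether some other transformation achieves $O(\eps^4)$ in this weaker sense for every $C^3$ potential.

\item {\bf A formula for the magnetic field.} The proof produces $B$ in the form $2\,\overline{V''S''}$, with no third derivatives.
\end{enumerate}

\section{Two examples}

\subsection*{The rotating saddle}
The formulas above hold for any period, since a change of period only rescales $\eps$. Let
\[
	U=\tfrac12\,x\cdot Cx,\qquad C=\begin{pmatrix}\cos2\tau&\sin2\tau\\ \sin2\tau&-\cos2\tau\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
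\]
Then $V''=-\frac12JC$, $S''=-\frac14C$ and $C^2=1$. Hence $W=\frac18|x|^2$ and $B=\frac14J$, and \eqref{eq:averaged} becomes the equation $\ddot X=-\frac14\eps^2X+\frac14\eps^3J\dot X+O(\eps^4)$ of \cite{KL}.

\subsection*{A resonant potential}
A rough potential can contain ripples of wavelength $\eps$ that travel with the particle. The force they exert does not average out.

\begin{prop}\label{prop:sharp}
For $n=1$ there is a potential, smooth in $\tau$ and of class $C^{4,\alpha}$ for every $\alpha<1$, with the following property. The solution of \eqref{eq:newton} with $x(0)=0$, $\dot x(0)=1$ is bounded on $I=[0,1]$ uniformly in $\eps$, but no function $X$ satisfies both \eqref{eq:center} and \eqref{eq:averaged} on $I$ as $\eps\to0$.
\end{prop}

\noindent{\it Proof.} Let $\chi$ be smooth, supported in $(1,4)$ and equal to $1$ on $[\frac32,\frac72]$. Put
\[
	U=-\sum_{k\ge1}\frac{a_k\eps_k}{2\pi}\,\chi\Big(\frac{x}{\ell_k}\Big)\sin2\pi\Big(\frac{x}{\eps_k}-\tau\Big),
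	\qquad \ell_k=4^{-k},\quad \eps_k=2^{-k^2},\quad a_k=\frac{k\,\eps_k^4}{\ell_k^2}.
\]
The terms have disjoint supports. The $k$th has $C^{4,\alpha}$ norm $O(k\,16^k\eps_k^{1-\alpha})$, and these norms are summable. The same is true after any number of differentiations in $\tau$. The force is bounded, so $x$ is bounded on $I$.

Take $\eps=\eps_k$ with $k$ large, and drop the index. For $x\le4\ell$ the force is $O(a)$, because the $a_j$ decrease. Hence $x-t=O(a)=o(\eps)$ for $0\le t\le3\ell$. For $2\ell\le t\le3\ell$ the particle is therefore in $D=[\frac32\ell,\frac72\ell]$, where
\[
	\ddot x=a\cos\big(2\pi(x-t)/\eps\big)\ge a/2 .
\]
Writing $\Delta h=h(2\ell)-2h(\frac52\ell)+h(3\ell)$, we get $\Delta x\ge a\ell^2/8=k\eps^4/8$.

On $D$ we have $S'=O(a)$ and $A''=O(a/\eps)$. So during this time \eqref{eq:center} reads $X=x+O(\eps^4)$, and $X$ too lies in $D$. On $D$ the potential is a travelling wave, so $\Ub=0$ and $W$, $b$ are constant. Then \eqref{eq:averaged} gives $\ddot X=O(\eps^4)$. Thus $\Delta X=O(\eps^4)$ and $\Delta x=O(\eps^4)$, which is impossible as $k\to\infty$. \hfill$\diamondsuit$

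\medskip
Hamilton's equations for $K_0$ with remainders $O(\eps^4)$ would give $\dot X=\mathrm{const}+O(\eps^4)$ in $D$, and so the same contradiction. This justifies the third remark above.

\section{Proof of Theorems \ref{thm:ham} and \ref{thm:ode}}

To treat the Lipschitz and non-Lipschitz cases together, put
\[
	\delta=\eps^4+\eps^3\omega(\eps).
\]
Here $\omega$ is the modulus of continuity in $x$, uniform in $\tau$ and taken on a slightly enlarged ball, of the top derivatives of $U$ (the third in Theorem~\ref{thm:ham}, the fourth in Theorem~\ref{thm:ode}). Then $\delta=o(\eps^3)$ always, and $\delta=O(\eps^4)$ in the Lipschitz case.

\subsection{The moving average}\label{sec:average}
By \eqref{eq:Q}, the operator $Q$ commutes with $d/dt$, and
\begin{equation}\label{eq:bound}
	|Qh(t_0)|\le3\sup_{I_0}|h|,\qquad I_0=[t_0-4\eps,\,t_0+4\eps].
\end{equation}
Its purpose is to replace the fast time by the mean over the fast time.

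\begin{lem}\label{lem:Q}
Let $f(t,\tau)$ be a polynomial of degree $\le3$ in $t$ whose coefficients are continuous and $1$-periodic in $\tau$. Then $Q$ takes $f(t,t/\eps)$ to $\overline f(t)$.
\end{lem}

\noindent{\it Proof.} For a polynomial $q$ and a periodic function $g$,
\[
	M\big[q(t)g(t/\eps)\big]=\sum_{j\ge0}\frac{\eps^j}{j!}\,q^{(j)}(t)\,g_j(t/\eps),\qquad g_j(\tau)=\int_{-1/2}^{1/2}s^jg(\tau+s)\,ds .
\]
If $\overline g=0$, then $g_0=0$ and each $g_j$ is periodic with mean zero. So $M$ lowers the degree of a polynomial with mean-zero coefficients and keeps the means zero. Hence $M^4$, and with it $Q$, annihilates $f-\overline f$. If $g=1$, then $g_0=1$ and $g_1=0$. So $1-M$, and with it $1-M^4$, lowers the degree of an ordinary polynomial by at least two. Hence $(1-M^4)^2\,\overline f=0$, that is, $Q\overline f=\overline f$. \hfill$\diamondsuit$

\medskip
By \eqref{eq:bound}, if $f$ differs from such a polynomial by $O(\eta)$ on $I_0\times\mathbb R$, then the conclusion holds at $t_0$ with error $O(\eta)$.

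\subsection{Proof of Theorem \ref{thm:ode}}\label{sec:ode}
On $I$ both $x$ and $\ddot x$ are bounded. So is $\dot x$, by Taylor's formula over a time step $\frac13\min(1,|I|)$. The solution therefore continues for time $4\eps$ beyond the ends of $I$, with $x,\dot x,\ddot x=O(1)$, and $X=Qx$ is defined on $I$. Fix $t_0\in I$. All estimates below are uniform in $t_0$.

\medskip\noindent{\bf The wiggle.} With the coefficients evaluated at $(x,t/\eps)$, set
\[
	w=x+\eps^2S'-2\eps^3A''\dot x,\qquad u=\dot x+\eps V'-\eps^2S''\dot x .
\]
Differentiating once gives
\begin{align*}
	\dot w&=\dot x+(\eps V'+\eps^2S''\dot x)-2\eps^2S''\dot x+O(\eps^3)=u+O(\eps^3),\\
	\dot u&=-U'+(U'-\Ub'+\eps V''\dot x)-\eps V''\dot x+O(\eps^2)=-\Ub'(x)+O(\eps^2).
\end{align*}
Define a curve $\gamma$ on $I_0$ by
\[
	\ddot\gamma(t)=-\Ub'(x(t)),\qquad \gamma(t_0)=w(t_0),\qquad \dot\gamma(t_0)=u(t_0).
\]
It has four bounded derivatives, since $x$ has two. As $I_0$ has length $8\eps$, integration gives $u=\dot\gamma+O(\eps^3)$ and then $w=\gamma+O(\eps^4)$ on $I_0$. In particular $x=\gamma+O(\eps^2)$ and $\dot x=\dot\gamma+O(\eps)$. Inserting these in the definition of $w$, we find on $I_0$, with $\tau=t/\eps$,
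\begin{equation}\label{eq:wiggle}
	x=\gamma+\xi+O(\eps^4),\qquad \xi(t,\tau)=-\eps^2S'(\gamma,\tau)+2\eps^3A''(\gamma,\tau)\dot\gamma,
\end{equation}
and hence
\begin{equation}\label{eq:force}
	\ddot x=-U'(\gamma,\tau)-U''(\gamma,\tau)\,\xi+O(\eps^4).
\end{equation}

\medskip\noindent{\bf The average.} Regard $\tau$ as independent of $t$, and expand the right-hand sides of \eqref{eq:wiggle} and \eqref{eq:force} in $t$ about $t_0$. The curve $\gamma$ is a cubic up to $O(\eps^4)$ on $I_0$. The terms carrying $\eps^2$ are linear up to $O(\eps^4)$, and those carrying $\eps^3$ are constant up to $O(\eps^4)$. The remaining term $U'(\gamma(t),\tau)$ has a third $t$-derivative that varies by $O(\eps+\omega(\eps))$ on $I_0$, so it is a cubic up to $O(\delta)$.

Lemma~\ref{lem:Q} therefore applies. Since $\overline\xi=0$, at $t_0$ we have
\[
	X=Qx=\gamma+O(\eps^4)=w+O(\eps^4),
\]
which is \eqref{eq:center}. Also $\dot X=Q\dot x=\dot\gamma+O(\eps)$ at $t_0$, because $\dot x=\dot\gamma(t_0)+O(\eps)$ on $I_0$. Finally,
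\begin{equation}\label{eq:mean}
	\ddot X=Q\ddot x=-\Ub'(\gamma)+\eps^2\,\overline{U''S'}(\gamma)-2\eps^3\,\overline{U''A''}(\gamma)\,\dot\gamma+O(\delta).
\end{equation}
Replacing $\gamma,\dot\gamma$ by $X,\dot X$ here costs $O(\eps^4)$.

\medskip\noindent{\bf The coefficients.} We have $U''=\Ub''+V''_\tau$, and $S$, $A$ have mean zero. Integration by parts in $\tau$ gives
\[
	\overline{U''S'}=-\overline{V''V'}=-W',\qquad \overline{U''A''}=-\overline{V''S''},\qquad \overline{S''V''}=-\overline{V''S''}.
\]
In $b'=\overline{S'''V'}+\overline{S''V''}$ the first matrix is symmetric, so
\[
	B=(b')^T-b'=\overline{V''S''}-\overline{S''V''}=2\,\overline{V''S''}=-2\,\overline{U''A''}.
\]
Thus \eqref{eq:mean} is \eqref{eq:averaged} with remainder $O(\delta)$. \hfill$\diamondsuit$

\subsection{Proof of Theorem \ref{thm:ham}}
We use the classical rule for generating functions \cite[Chapter~9]{Ar}. If $\Phi(x,P,t/\eps)-x\cdot P$ is small in $C^2$ with respect to $(x,P)$ on a slightly enlarged ball, then $p=\Phi_x$, $X=\Phi_P$ define a symplectic map on the given ball that is $C^1$-close to the identity. The new Hamiltonian is $K=H+\eps^{-1}\Phi_\tau$.

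Suppose first that $U$ is $C^5$, and take
\[
	\Phi=x\cdot P-\eps V+\eps^2P\cdot S'+\eps^3G+\eps^4F,
\]
where $G$ and $F$ are the periodic functions of mean zero with
\[
	G_\tau=\Ub'\cdot S'-P\cdot S''P+W-\tfrac12V'\cdot V',\qquad
	F_\tau=\Ub'\cdot G_P-P\cdot G'+P\cdot(S''V'-b).
\]
They exist because both right-hand sides have mean zero, by the definitions of $W$ and $b$ and because $\overline S=\overline G=0$. They are polynomials in $P$. The function $G$ involves two derivatives of $U$, and $F$ involves three. So $\Phi-x\cdot P=O(\eps)$ in $C^2$, and at $(x,P,\tau)$ we have
\begin{align*}
	U+\eps^{-1}\Phi_\tau&=\Ub+\eps P\cdot V'+\eps^2G_\tau+\eps^3F_\tau,\\
	\tfrac12\Phi_x^2&=\tfrac12P^2-\eps P\cdot V'+\eps^2\big(P\cdot S''P+\tfrac12V'\cdot V'\big)+\eps^3P\cdot(G'-S''V')+O(\eps^4),\\
	K_0(\Phi_P,P)&=\tfrac12P^2+\Ub+\eps^2\big(\Ub'\cdot S'+W\big)+\eps^3\big(\Ub'\cdot G_P-b\cdot P\big)+O(\eps^4),
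\end{align*}
with remainders that are $O(\eps^4)$ in $C^1$. The first two lines add up to $K$. By the choice of $G$ and $F$, their sum equals the third line up to $O(\eps^4)$. This proves the $C^5$ case.

If $U$ is $C^3$, convolve it in $x$ with $\eps^{-n}\varphi(x/\eps)$, where $\varphi\in C_c^\infty$ has integral $1$ and vanishing moments of orders $1,2,3$. By Taylor's formula the resulting potential $U_\eps$ satisfies
\[
	\p_x^j(U_\eps-U)=O(\delta\eps^{-j})\quad(0\le j\le3),\qquad \p_x^jU_\eps=O(\delta\eps^{-j})\quad(j=4,5).
\]
Build $\Phi$ from $U_\eps$. Then $\eps^3G''$ and $\eps^4F''$ are $O(\delta/\eps)$, so $\Phi-x\cdot P$ is still $O(\eps)$ in $C^2$. In the three expansions, the only term involving more than three derivatives of $U_\eps$ is $\eps^4F'$, which is $O(\delta)$. Replacing $U_\eps$ by $U$ changes $H$ and $K_0$ by $O(\delta)$. Hence $K=K_0+O(\delta)$, which gives the two remaining cases. \hfill$\diamondsuit$

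\begin{thebibliography}{99}

\bibitem{Ar} V.~I. Arnold, {\it Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, 1989.

\bibitem{AKN} V.~I. Arnold, V.~V. Kozlov and A.~I. Neishtadt, {\it Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.

\bibitem{BP} A.~Besharat and A.~A. Penin, Nonlinear dynamics of rapidly driven systems, arXiv:2605.28996 (2026).

\bibitem{CL} G.~Cox and M.~Levi, The ponderomotive Lorentz force, {\it Nonlinearity} 33 (2020), 4030--4045; arXiv:1707.04970.

\bibitem{ET} B.~Engquist and Y.-H. Tsai, Heterogeneous multiscale methods for stiff ordinary differential equations, {\it Math. Comp.} 74 (2005), 1707--1742.

\bibitem{GV} V.~Gelfreich and A.~Vieiro, Discrete averaging for discrete time dynamical systems, arXiv:2603.10737 (2026).

\bibitem{IN} A.~P. Itin and A.~I. Neishtadt, Directed transport in a classical lattice with a high-frequency driving, arXiv:1202.5616 (2012).

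\bibitem{KL} O.~N. Kirillov and M.~Levi, A Coriolis force in an inertial frame, {\it Nonlinearity} 30 (2017), 1109--1119.

\bibitem{LL} L.~D. Landau and E.~M. Lifshitz, {\it Mechanics}, 3rd ed., Pergamon, 1976.

\bibitem{RGF} S.~Rahav, I.~Gilary and S.~Fishman, Effective Hamiltonians for periodically driven systems, {\it Phys. Rev. A} 68 (2003), 013820; arXiv:nlin/0301033.

\bibitem{Sch} I.~J. Schoenberg, Contributions to the problem of approximation of equidistant data by analytic functions, {\it Quart. Appl. Math.} 4 (1946), 45--99.

\bibitem{Sh} V.~E. Shapiro, The gyro force of high-frequency fields lost by the concept of effective potential, {\it Phys. Lett. A} 238 (1998), 147--152.

\bibitem{STE} R.~Sharp, Y.-H. Tsai and B.~Engquist, Multiple time scale numerical methods for the inverted pendulum problem, in {\it Multiscale Methods in Science and Engineering}, Lect. Notes Comput. Sci. Eng. 44, Springer, 2005, 241--261.

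\bibitem{Tu} J.~W. Tukey, {\it Exploratory Data Analysis}, Addison-Wesley, 1977.

\end{thebibliography}

\end{document}
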